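\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\ini{in}
\DeclareMathOperator\Lie{Lie}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\p{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fl{\mathfrak l}
\newcommand\n{\mathfrak n}
\newcommand\q{\mathfrak q}
\newcommand\hn{\hat{\mathfrak n}}
\newcommand\hq{\hat{\mathfrak q}}
\newcommand\hN{\hat N}
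\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\Gr{\mathrm{Gr}}

\begin{document}

\title{Thompson's exponential formula for compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Thompson's exponential formula holds in every Riemannian
symmetric space: for arbitrary tangent vectors $X,Y$ at a point $o$ there are
elements $k,l$ of the restricted holonomy group such that
$\exp(X)\exp(Y)\cdot o=\exp(kX+lY)\cdot o$. This was known for small $X,Y$, for
compact Lie groups and for spaces of noncompact type. For a space of compact
type we show that any two consecutive geodesic segments, of any length, can be
completed to a triangle whose vector valued side lengths also occur in the
noncompact dual. The proof constructs a real Fuchsian system with trivial
monodromy by maximizing a quotient of two determinants on a subset of a real
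affine Grassmannian. As an application we obtain a wrapping formula for the
convolution of invariant measures on compact symmetric spaces.
\end{abstract}

\maketitle


\section{Introduction}\label{Intro}

Let $M$ be a connected Riemannian symmetric space and let $o\in M$. Every vector
$X\in T_oM$ generates a one-parameter group of transvections $\exp(sX)$. We say
that the {\em exponential formula} holds in $M$ if for all $X,Y\in T_oM$ there
are elements $k,l$ of the restricted holonomy group at $o$ such that
\begin{equation}\label{EqnExp}
\exp(X)\exp(Y)\cdot o=\exp(kX+lY)\cdot o.
\end{equation}
Thus the formula asserts that the effect of curvature on a broken geodesic can
be undone by rotating its two pieces.

The first instance is due to R.~C.~Thompson \cite{thompson}. He showed, using
Horn's description of the eigenvalues of a sum, that for Hermitian matrices
$A,B$ there are unitary matrices $u,v$ with
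$e^{iA}e^{iB}=e^{i(uAu^*+vBv^*)}$. The same statement for all compact connected
Lie groups follows from the wrapping theorem of Dooley and Wildberger
\cite{dw}. The analogue for singular values of products became known as
Thompson's conjecture. It was proved by Klyachko \cite{klyachko}, see also
\cite{amw}. The work of Evens and Lu \cite{el} and of Kapovich, Leeb and Millson
\cite{klm} established (\ref{EqnExp}) in all symmetric spaces of noncompact
type. In an arbitrary symmetric space, Rouvi\`ere \cite{rouviere},
\cite{rouviereBook} proved (\ref{EqnExp}) for $X$ and $Y$ near zero. His local
formula underlies the $e$-function, which compares convolution on $M$ with
convolution on $T_oM$, and Dooley \cite{dooley} proposed a global version of the
$e$-function for compact symmetric spaces. These results lead to the following
question.

\begin{problem}\label{Prob}
Does the exponential formula hold, without restriction on $X$ and $Y$, in every
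symmetric space of compact type?
\end{problem}

To our knowledge the problem has not been solved before. It is elementary in
rank one. For a space $U/K$ whose rank equals that of $U$, the formula can be
deduced from \cite{dw} and the real convexity theorem of O'Shea and Sjamaar
\cite{os}. If $M$ is simply connected and both geodesic segments are minimizing,
it can be deduced from \cite{os} and the inequalities of Teleman and Woodward
\cite{tw}. In general, however, the formula for the group $U$ does not restrict
to $U/K$. It produces a logarithm in the Lie algebra of $U$ which need not be
conjugate to a tangent vector of $U/K$, see Example~\ref{ExplSphere}. The
difficulty is to select a suitable geodesic among the infinitely many which join
two points.

We show that the answer to Problem~\ref{Prob} is affirmative, so that
(\ref{EqnExp}) holds in all Riemannian symmetric spaces (Theorem~\ref{ThMain}).
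Moreover, the lattice vector which selects the closing geodesic depends only on
the alcoves containing the two given sides, and the resulting side lengths are
those of a triangle in the noncompact dual $G/K$ (Theorem~\ref{ThDual}).

The proof takes place in the noncompact group $G$. By \cite{tw}, a triangle in
$U/K$ makes a general parabolic bundle on the projective line semistable, and we
may take this bundle to be real with respect to $G$. If the bundle carries a
real logarithmic connection with trivial monodromy, then the flat sections give
a semistable configuration at infinity of $G/K$, whose weights are shifted by
the exponents of the connection. The main step, Theorem~\ref{ThFuchs}, is to
find such a connection with prescribed exponents at two of its three poles. We
obtain it from the maximum of a function on a compact set of real points.


\section{Preliminaries}\label{Prelim}

We refer to \cite{helgason} for symmetric spaces. Let $\g=\fk\oplus\p$ be a
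Cartan decomposition of a real semisimple Lie algebra without compact ideals,
with involution $\theta$ and Killing form $B$. Let $G_\C$ be the simply
connected group with Lie algebra $\g\otimes\C$. We regard it as an algebraic
group over $\R$, and write $G$ for its real points and $G(S)$ for its points in
an $\R$-algebra $S$. Let $U\subset G_\C$ be the compact form with Lie algebra
$\fk\oplus i\p$. The group $K=U^\theta=G\cap U$ is connected, and $G/K$ and
$U/K$ are simply connected symmetric spaces dual to each other. Every simply
connected symmetric space of compact type has this form.

Fix a maximal abelian subspace $\fa\subseteq\p$. Let $\Sigma\supset\Sigma^+$ be
the restricted roots and a positive system, and let $\g_\alpha$,
$\alpha\in\Sigma\cup\{0\}$, be the root spaces. Put
$\n=\sum_{\alpha>0}\g_\alpha$ and $\q=\g_0\oplus\n$. Then $\q$ is the Lie
algebra of a minimal parabolic subgroup $Q\subset G$, and it is the orthogonal
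space of $\n$ with respect to $B$. Highest weight vectors of representations of
$G_\C$ refer to a Borel subgroup of $Q_\C$ and a Cartan subalgebra containing
$\fa$. We define
\begin{align*}
L&=\{\lambda\in\fa\mid\exp(2\pi i\lambda)=1\},\\
\cA&=\{a\in\fa\mid 0\le\alpha(a)\le1\text{ for all }\alpha\in\Sigma^+\}.
\end{align*}
The lattice $L$ is invariant under the Weyl group and contains all coroots
$\alpha^\vee$. Each $\lambda\in L$ defines a cocharacter $t\mapsto t^\lambda$
over $\R$. The set $\cA$ is the intersection of $\fa$ with the fundamental
alcove of $U$. Let $\Pi\subseteq\cA^3$ be the set of triples $(a_1,a_2,a_3)$ for
which there are $U$-conjugates $u_j$ of $\exp(2\pi ia_j)$ with $u_1u_2u_3=1$.

\begin{lemma}\label{LmCartan}
Every vector in $\p$ is $K$-conjugate to some $a+\lambda$ with $a\in\cA$,
$\lambda\in L$, and $\exp(\pi i(a+\lambda))K=\exp(\pi ia)K$. If $X_j\in\p$ is
conjugate to $a_j+\lambda_j$ and
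\begin{equation}\label{EqnTriangle}
\exp(\pi iX_1)\exp(\pi iX_2)K=\exp(-\pi iX_3)K,
\end{equation}
then $(a_1,a_2,a_3)\in\Pi$.
\end{lemma}

\begin{proof}
For $X\in\fa$ let $a$ be a shortest vector in $X+L$. Comparison with
$a-\alpha^\vee$ gives $\alpha(a)\le1$ for all $\alpha\in\Sigma$, so an element
of the Weyl group moves $a$ into $\cA$. For $\lambda\in L$ the element
$\exp(\pi i\lambda)$ is fixed by $\theta$ and hence lies in $K$. Finally, the
map $uK\mapsto u\theta(u)^{-1}$ turns (\ref{EqnTriangle}) into
\[
\exp(\pi iX_1)\exp(2\pi iX_2)\exp(\pi iX_1)\exp(2\pi iX_3)=1.
\]
The first three factors equal $\exp(2\pi iX_1)$ times a conjugate of
$\exp(2\pi iX_2)$.
\end{proof}

Let $V$ be a finite dimensional representation of $G_\C$. Expand a nonzero
Laurent series $f\in V((t))$ as $\sum f_{n,\chi}t^n$, where $f_{n,\chi}$ has
$\fa$-weight $\chi$. For $b\in\fa$ put
\[
v_b(f)=\min\{n+\chi(b)\mid f_{n,\chi}\ne0\}.
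\]
This number is continuous in $b$ and additive under tensor products. On constant
vectors, $v_b$ is invariant under the parabolic subgroup $Q_b$ with Lie algebra
$\sum_{\alpha(b)\ge0}\g_\alpha$. For $a\in\cA$, it is invariant on $V((t))$ under
every $u\in G(\C[[t]])$ with $u(0)\in Q_\C$, since $n+\alpha(a)\ge0$ for all
spaces $\g_\alpha t^n$ in the Lie algebra of this group. For such $u$ and $a$,
and for $\lambda\in L$, we therefore have
\begin{equation}\label{EqnShift}
v_a(u\,t^\lambda f)=v_{a+\lambda}(f).
\end{equation}

On the projective line we use the points $z_1=0$, $z_2=1$, $z_3=\infty$ with
local coordinates $t_1=z$, $t_2=z-1$, $t_3=1/z$, and the ring
$\cR=\R[z,z^{-1},(z-1)^{-1}]$. For a rational function $f$ we write $v^j_b(f)$
for the value of $v_b$ on its expansion in $t_j$. The residue at $z_j$ is
denoted by $\Res_j$.


\section{Two stability theorems}\label{Stability}

We will use two known descriptions of triangles by semistability. The first is
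due to Kapovich, Leeb and Millson. For $b\in\fa\setminus\{0\}$ let $b(\infty)$ be
the endpoint of the ray $\exp(sb)K$ in $G/K$, and let $\angle$ be the Tits angle.

\begin{theorem}\label{ThKLM}\textup{\cite{klm}}
For $b_1,b_2,b_3\in\fa$ the following are equivalent.
\begin{enumerate}
\item[(i)] There are $k_j\in K$ with $\sum_j\Ad(k_j)b_j=0$.
\item[(ii)] There is a geodesic triangle in $G/K$ whose oriented sides are
$G$-congruent to the segments from $K$ to $\exp(b_j)K$.
\item[(iii)] There are $h_j\in G$ such that
$\sum_j|b_j|\cos\angle(h_jb_j(\infty),\eta)\le0$ for every point $\eta$ at
infinity of $G/K$, where terms with $b_j=0$ are omitted.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorKLM}
Let $b_j\in\fa$ and $h_j\in G$ satisfy $\sum_jv_{b_j}(h_j^{-1}gf)\le0$ for all
$g\in G$ and all highest weight vectors $f$. Then \textup{(i)} and \textup{(ii)}
hold.
\end{corollary}

\begin{proof}
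We check (iii) for $\eta=gH(\infty)$, where $H\in\fa$ is dominant. By continuity
and scaling we may assume that $B(H,\cdot)$ is a dominant integral weight. The
line of a highest weight vector $f$ of this weight is fixed by $Q$. By the
Bruhat decomposition, $h_j^{-1}g\in Q_{b_j}w_jQ$ for some element $w_j$ of the
Weyl group. Then
\[
|H|\,|b_j|\cos\angle(h_jb_j(\infty),\eta)=B(b_j,w_jH)=v_{b_j}(h_j^{-1}gf).
\qedhere
\]
\end{proof}

The second description is due to Teleman and Woodward. We state it only for the
weights which we need. The convexity assertion goes back to \cite{mw}.

\begin{theorem}\label{ThTW}\textup{\cite{tw}}
The triples in the fundamental alcove of $U$ whose conjugacy classes have a
product containing $1$ form a rational convex polytope. If $(a_1,a_2,a_3)\in\Pi$
is rational and all $a_j$ lie in the interior of $\cA$, then the trivial
$G_\C$-bundle on the projective line with weights $a_j$ and general parabolic
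structures at the points $z_j$ is semistable.
\end{theorem}

Explicitly, the last assertion says that for $(g_jQ_\C)$ in a nonempty
$G_\C$-invariant Zariski open subset of $(G_\C/Q_\C)^3$ we have
\begin{equation}\label{EqnSemistable}
\sum_{j=1}^3v^j_{a_j}(g_j^{-1}\gamma f)+\sum_{z\ne z_1,z_2,z_3}\ord_z(\gamma f)
\le0
\end{equation}
for all $\gamma\in G(\C(z))$ and all highest weight vectors $f$ of fundamental
representations. Indeed, the left hand side is the parabolic degree of the
reduction defined by $\gamma f$. Taking tensor products gives
(\ref{EqnSemistable}) for all highest weight vectors.

From now on we put $g_3=1$.

\begin{corollary}\label{CorTW}
For almost every pair $(g_1Q,g_2Q)\in(G/Q)^2$ the inequality
\[
\sum_{j=1}^3v^j_{a_j}(g_j^{-1}\gamma f)\le0
\]
holds for all $(a_1,a_2,a_3)\in\Pi$, all $\gamma\in G(\cR)$ and all highest
weight vectors $f$.
\end{corollary}

\begin{proof}
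The set $\Pi$ is a rational convex polytope, because $\fa$ is spanned by $L$. It
meets the interior of $\cA^3$: take $a_1=a_2$ small and regular and $a_3$
conjugate to $-2a_1$. Hence the triples covered by Theorem~\ref{ThTW} form a
countable dense subset of $\Pi$. Each of them excludes a proper algebraic subset
of $(G_\C/Q_\C)^2$, whose real points form a null set. The second sum in
(\ref{EqnSemistable}) vanishes for $\gamma\in G(\cR)$, and the first is
continuous in the $a_j$.
\end{proof}

\begin{example}\label{ExplSphere}
Consider the sphere $\mathrm{SO}(n+1)/\mathrm{SO}(n)$, $n\ge3$. Its nonzero
tangent vectors are skew symmetric matrices of rank two. Let $A$ and $A'$ be
such matrices with rotation angles $2\pi$ and $c\in(0,\pi)$. Conjugate them
within $\mathrm{SO}(n+1)$ so that they rotate orthogonal planes. The exponential
of the sum is then conjugate to $e^Ae^{A'}$. This solves Thompson's equation in
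the group, but the sum has rank four and is not conjugate to a tangent vector of
the sphere.
\end{example}


\section{Real loop groups}\label{Loops}

Let $\cO=\R[[t]]$ and $\cK=\R((t))$. Fix a point $a^0$ in the interior of $\cA$
such that the numbers $n+\alpha(a^0)$, for $n\in\Z$ and
$\alpha\in\Sigma\cup\{0\}$, are pairwise distinct. We call $n+\alpha(a^0)$ the
{\em degree} of $\g_\alpha t^n$. The parts of $\g(\cK)$ of nonnegative and of
positive degree are
\[
\hq=\q+t\g(\cO),\qquad\hn=\n+t\g(\cO).
\]
Let $\hN\subset G(\cO)$ be the preimage of $\exp\n$ under evaluation at $t=0$,
and let $G_1$ be the preimage of $1$. Under the pairing $\Res B(\cdot,\cdot)$
between $\g(\cK)\,dt$ and $\g(\cK)$, the annihilator of $\hn$ is $\hq\,dt/t$. For
a subspace $W\subseteq\g(\cK)$ let $\ini W$ be the span of the components of
lowest degree of its elements. Then $\ini\Ad(u)W=\ini W$ for $u\in\hN$.

We use the following standard facts.
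\begin{enumerate}
\item[(F1)] There are the Bruhat and Birkhoff decompositions
\[
G(\cK)=\bigsqcup_{\lambda\in L}\hN t^\lambda G(\cO)
=\bigsqcup_{\lambda\in L}\hN t^\lambda G(\R[t^{-1}]).
\]
For the first see \cite{bt}. The second expresses the fact that
$G(\R[t^{-1}])$ moves every chamber of the building of $G(\cK)$ into the
standard apartment \cite{soule}, \cite{margaux}. In both cases $\lambda$ is
determined by the initial space, namely by $\ini\Ad(\gamma)\g(\cO)$ and
$\ini\Ad(\gamma)\g[t^{-1}]$, respectively.

\item[(F2)] The set $\Gr=G(\cK)/G(\cO)$ consists of the real points of the affine
Grassmannian. This is an increasing union of projective varieties, on each of
which $G(\cO)$ acts through a finite dimensional quotient. The lattice
$\fl(x)=\Ad(\gamma)\g(\cO)$ of a point $x=\gamma G(\cO)$ depends algebraically
on $x$. See \cite{mitchell}, \cite{nadler}, \cite{zhu}. We use the Hausdorff
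topology, in which the orbits of $\hN$ have compact closure.

\item[(F3)] Let $\Gr_j$ be the copy of $\Gr$ with coordinate $t_j$. The group of
all $\delta\in G(\cR)$ which are regular at $\infty$ with $\delta(\infty)=1$ is
mapped isomorphically onto an open subset of $\Gr_1\times\Gr_2$ by taking
expansions at $z_1,z_2$. This is the openness of the locus of trivial bundles on
the projective line, cf.\ \cite{ls}, \cite{zhu}.
\end{enumerate}

For $\lambda\in L$ we have $\g(\cK)=\fc_\lambda\oplus\fd_\lambda$, where
\[
\fc_\lambda=\Ad(t^\lambda)\,t\g(\cO),\qquad
\fd_\lambda=\Ad(t^\lambda)\,\g[t^{-1}].
\]
The space $\g_\alpha t^n$ lies in $\fc_\lambda$ if $n>\alpha(\lambda)$ and in
$\fd_\lambda$ otherwise. Write $\fc_\lambda=\fc_\lambda^+\oplus\fc_\lambda^-$
according to the sign of the degree and put $\fd^+_\lambda=\fd_\lambda\cap\hn$,
so that $\hn=\fc^+_\lambda\oplus\fd^+_\lambda$. The algebras $\fc_\lambda^-$ and
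$\fd_\lambda^+$ are finite dimensional and consist of nilpotent elements. A
decomposition of a nilpotent Lie algebra into two complementary subalgebras
gives a product decomposition of the unipotent group. Applying this modulo a
deep congruence subgroup, we obtain unique factorizations
\begin{equation}\label{EqnFactor}
t^\lambda G_1t^{-\lambda}=C_\lambda^+C_\lambda^-,\qquad
\hN=C_\lambda^+D_\lambda^+=D_\lambda^+C_\lambda^+
\end{equation}
into the corresponding subgroups. Consequently
\begin{equation}\label{EqnCells}
\hN t^\lambda G(\cO)=D^+_\lambda t^\lambda G(\cO),\qquad
\hN t^\lambda G(\R[t^{-1}])=C_\lambda^+t^\lambda G(\R[t^{-1}]).
\end{equation}
In particular, every point of $\Gr$ has a representative in $G(\R[t,t^{-1}])$.

\begin{lemma}\label{LmLocal}
If $\gamma\in\hN t^\lambda G(\cO)$ and $d\gamma\,\gamma^{-1}\in\hq\,dt/t$, then
$\gamma\in\hN t^\lambda G$.
\end{lemma}

\begin{proof}
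Both conditions are invariant under left multiplication by $\hN$ and right
multiplication by $G$. By (\ref{EqnFactor}) we may thus assume that
$\gamma=\exp(\eta)t^\lambda$ with $\eta\in\fc^-_\lambda$. The derivation
$\partial=t\frac d{dt}-\ad\lambda$ preserves $\fc_\lambda^-$ and has positive
eigenvalues on it. We have
\[
t\gamma'\gamma^{-1}-\lambda=\frac{e^{\ad\eta}-1}{\ad\eta}\,\partial\eta.
\]
The left hand side lies in $\hq$ and the right hand side in $\fc_\lambda^-$, so
both vanish. Since $\ad\eta$ is nilpotent, it follows that $\partial\eta=0$ and
hence $\eta=0$.
\end{proof}


\section{Fuchsian systems with trivial monodromy}\label{Fuchs}

A subscript $j$ on an object of Section~\ref{Loops} indicates the coordinate
$t_j$.

\begin{theorem}\label{ThFuchs}
For almost every pair $(g_1Q,g_2Q)\in(G/Q)^2$ the following holds. For all
$\lambda_1,\lambda_2\in L$ there exist $\lambda_3\in L$ and $\gamma\in G(\cR)$
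such that
\[
g_j^{-1}\gamma\in\hN_j\,t_j^{\lambda_j}\,G\qquad\text{for }j=1,2,3.
\]
\end{theorem}

The point is that the last factor is constant at all three poles. The proof
occupies the rest of this section.

Let $x=(x_1,x_2)\in\Gr_1\times\Gr_2$. A {\em frame} of $x$ is an element
$\gamma\in G(\cR)$ which represents both $x_1$ and $x_2$. Frames exist: represent
$x_1$ by a Laurent polynomial $\gamma_1$ in $t_1$, represent $\gamma_1^{-1}x_2$ by
a Laurent polynomial $\gamma_2$ in $t_2$, and take $\gamma_1\gamma_2$. They are
unique up to right multiplication by $G(\R[z])$. Hence
\[
\Lambda(x)=\Ad(\gamma)\g[z]
=\{f\in\g(\cR)\mid f\in\fl(x_1),\ f\in\fl(x_2)\}
\]
depends only on $x$. We view it as a subspace of $\g(\cK_3)$, and the symbols
$\fc_\lambda$, $\fd_\lambda$, $C^\pm_\lambda$ will refer to the coordinate $t_3$.
By (F1) and (\ref{EqnCells}) there is a unique $\lambda\in L$ such that $x$ has a
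frame in $C_\lambda^+t_3^\lambda$. We call $\lambda$ the {\em type} of $x$ and
such a frame {\em reduced}. For $x$ of type $\lambda$ we have
\begin{equation}\label{EqnType}
\ini\Lambda(x)=\fd_\lambda,\qquad\g(\cK_3)=\Lambda(x)\oplus\fc_\lambda.
\end{equation}

Let $H(x)$ be the cokernel of the natural map
\[
\g(\cR)\cap\hn_3\longrightarrow\g(\cK_1)/\fl(x_1)\oplus\g(\cK_2)/\fl(x_2).
\]
Put $J=G(\cO_1)\times G(\cO_2)$. Whenever we differentiate, we replace $J$ and
its subgroups by their finite dimensional groups of jets of sufficiently high
order. There is a natural map $\Lie J\to H(x)$. It is surjective, since
arbitrary polar parts at $z_1,z_2$ are realized by a function vanishing at
$\infty$.

\begin{lemma}\label{LmEquation}
Let $x$ have type $\lambda$. There is a continuous map $\kappa$ from a
neighborhood of $x$ to $H(x)$ whose zeros are exactly the points of type
$\lambda$. The map $p\mapsto\kappa(px)$ is smooth near $1\in J$, and its
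differential at $1$ is the natural map $\Lie J\to H(x)$.
\end{lemma}

\begin{proof}
Let $\gamma=ut_3^\lambda$ be a reduced frame of $x$. By (F3), applied to
$\gamma^{-1}y$, every point $y$ near $x$ has a unique frame $\gamma\delta$ with
$\delta(\infty)=1$, and $\delta$ depends algebraically on $y$. Write
$t_3^\lambda\delta t_3^{-\lambda}=c^+c^-$ as in (\ref{EqnFactor}) and put
$\kappa(y)=\log c^-\in\fc_\lambda^-$. Since $G_1\cap G(\R[z])=\{1\}$, the element
$\gamma\delta=uc^+c^-t_3^\lambda$ lies in $C_\lambda^+t_3^\lambda G(\R[z])$ if and
only if $c^-=1$.

The space $\g(\cR)$ maps onto $\bigoplus_{j=1,2}\g(\cK_j)/\fl(x_j)$ with kernel
$\Lambda(x)$, and it is dense in $\g(\cK_3)$. Thus
\[
H(x)\cong\g(\cK_3)/(\Lambda(x)+\hn_3)\cong\g(\cK_3)/(\fd_\lambda+\hn_3)
\cong\fc_\lambda^-,
\]
where the middle isomorphism is $\Ad(u)^{-1}$. If $y$ moves in the direction of
$\xi\in\Lie J$, then $f=\Ad(\gamma)\dot\delta\in\g(\cR)$ is congruent to $\xi_j$
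modulo $\fl(x_j)$, and $\dot\kappa$ is the $\fc^-_\lambda$-component of
$\Ad(u)^{-1}f$. This is the class of $\xi$ under the above identification.
\end{proof}

For $g=(g_1,g_2)\in G^2$ let
$N^g=g_1\hN_1g_1^{-1}\times g_2\hN_2g_2^{-1}\subset J$, with Lie algebra $\n^g$.
This group depends only on $(g_1Q,g_2Q)$. We call the pair {\em transversal} if
$\n^g\to H(x)$ is surjective for every $x\in\Gr_1\times\Gr_2$.

\begin{lemma}\label{LmSard}
Almost every pair in $(G/Q)^2$ is transversal.
\end{lemma}

\begin{proof}
Fix $\mu_1,\mu_2,\lambda\in L$. Let $T$ be the set of those $p\in J$ for which
$x=p\cdot(t_1^{\mu_1},t_2^{\mu_2})$ has type $\lambda$. By
Lemma~\ref{LmEquation}, it is a submanifold whose tangent space at $p$,
translated from the right, is the kernel of $\Lie J\to H(x)$. Consider the map
$p\mapsto(p_1(0)Q,p_2(0)Q)$. Its fibre over $(g_1Q,g_2Q)$ has tangent space
\[
\Ad(g_1)\hq_1\oplus\Ad(g_2)\hq_2=\n^g+\Ad(p)(\g_0\oplus\g_0).
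\]
If the pair is a regular value of the restriction to $T$, this space maps onto
$H(x)$ at every point of $T$ in the fibre. The last summand maps to zero, since
$\Ad(p_j)\g_0\subset\fl(x_j)$. Hence $\n^g$ maps onto $H(x)$. By Sard's theorem,
almost every pair is a regular value for all of the countably many choices of
$\mu_1,\mu_2,\lambda$. By (F1), every $x$ arises from some such choice and some
$p$ in the fibre.
\end{proof}

Now fix a transversal pair and $\lambda_1,\lambda_2\in L$. Let
$x^0=(g_1t_1^{\lambda_1},g_2t_2^{\lambda_2})\in\Gr_1\times\Gr_2$ and let
$\Omega=N^gx^0$. The closure $\overline\Omega$ is compact. Choose $m$ such that
$t_j^m\g(\cO_j)\subseteq\fl(x_j)\subseteq t_j^{-m}\g(\cO_j)$ on
$\overline\Omega$, and put $q=z^m(z-1)^m$. Then $W(x)=\Lambda(x)/q\g[z]$ is a
subspace of
\[
E=q^{-1}\g[z]/q\g[z]=\bigoplus_{j=1,2}t_j^{-m}\g(\cO_j)/t_j^m\g(\cO_j).
\]
It has dimension $d=\frac12\dim E$ and depends continuously on
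$x\in\overline\Omega$. The group $J$ acts linearly on $E$, and $W(px)=pW(x)$.

\begin{lemma}\label{LmStratum}
There is $\lambda_3\in L$ such that the set $S$ of points of type $\lambda_3$ in
$\overline\Omega$ is compact and meets $\Omega$.
\end{lemma}

\begin{proof}
For $r\in\R$ let $n_r(x)$ be the dimension of the space of those
$f\in\Lambda(x)$ all of whose components have degree at least $r$. This is the
kernel of a map from a fixed finite dimensional space to $E/W(x)$, so $n_r$ is
upper semicontinuous. By (\ref{EqnType}) and the choice of $a^0$, the function
$r\mapsto n_r(x)$ and the type of $x$ determine each other. Only finitely many
types occur in $\overline\Omega$, since
$z^{2m}\g[z]\subseteq\ini\Lambda(x)\subseteq z^{-2m}\g[z]$. Let $\lambda_3$ be one
of them whose function is maximal for the pointwise partial order. Then $S$ is
nonempty and closed.

Take $x\in S$ and a sequence $x^{(n)}\to x$ in $\Omega$. Let $\kappa$ be as in
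Lemma~\ref{LmEquation}. By transversality there is a small closed ball $D\subset
N^g$ through $1$ which $p\mapsto\kappa(px)$ maps diffeomorphically onto a
neighborhood of $0\in H(x)$. The maps $p\mapsto\kappa(px^{(n)})$ converge to this
map uniformly on $D$. By the Brouwer degree they have a zero $p$ for large $n$,
and then $px^{(n)}\in S\cap\Omega$.
\end{proof}

We now define the function to be maximized. It is a version of the reciprocal of
the tau function of Jimbo, Miwa and Ueno \cite{jmu}, and part~(ii) of the next
lemma is of the same kind as the classical formula for its logarithmic
derivative, cf.\ \cite{malgrange}.

Let $E'\subset E$ be the image of $q^{-1}\g[z]\cap\fc_{\lambda_3}$. By
(\ref{EqnType}) we have $E=W(x)\oplus E'$ for all $x\in S$. Next, grade the
$j$-th summand of $E$ by transporting the degree in $t_j$ with $\Ad(g_j)$. Then
$W(x^0)$ is a sum of homogeneous components of the two summands. Let $E''$ be the
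sum of the remaining components. Choose nonzero $d$-forms $\omega'$ and
$\omega''$ on $E$ which are pulled back from $E/E'$ and $E/E''$, and put
\[
\sigma(x)=\frac{\omega''(w)}{\omega'(w)},\qquad
0\ne w\in{\textstyle\bigwedge^d}W(x).
\]
This function is defined and continuous near $S$ in $\overline\Omega$.

\begin{lemma}\label{LmTau}
Let $x\in S$.
\begin{enumerate}
\item[(i)] We have $\sigma(x)\ne0$ if and only if $x\in\Omega$.
\item[(ii)] Let $x\in\Omega$, let $\gamma$ be a reduced frame of $x$ and let
$A=d\gamma\,\gamma^{-1}$. The derivative of $\log|\sigma|$ at $x$ in the
direction of $\xi\in\n^g$ is $\Res_1B(A,\xi_1)+\Res_2B(A,\xi_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $p\in N^g$ acts on each summand of $E$ as the identity plus a map
which raises degrees strictly. Hence $\omega''(pw^0)=\omega''(w^0)\ne0$ for a
generator $w^0$ of $\bigwedge^dW(x^0)$. Moreover, $W(px^0)$ is the graph of a map
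$W(x^0)\to E''$ which preserves the summands and raises degrees strictly. If
$\sigma(x)\ne0$, then $W(x)$ is a graph over $W(x^0)$ and a limit of such graphs,
so it is of the same kind. Therefore $g_j^{-1}x_j$ and $t_j^{\lambda_j}$ have
lattices with the same initial space, and $x\in\Omega$ by (F1). This proves (i).

As $\omega''(pw)$ does not depend on $p\in N^g$, the derivative in (ii) equals
$-\tr(P\circ\ad\xi)$, where $P$ is the projection of $E$ onto $W(x)$ along $E'$.
We represent $\xi$ by an element of $\g[z]$ which is congruent to $\xi_j$ modulo
$t_j^{2m}$. Let $P_0$ be the operator which assigns to a rational function its
polynomial part. Since $\gamma$ is reduced, we have
$\Ad(\gamma)\,t_3\g(\cO_3)=\fc_{\lambda_3}$. So $P$ is induced by the operator
$\Ad(\gamma)P_0\Ad(\gamma)^{-1}$ on $q^{-1}\g[z]$, which we denote by the same
letter. Both $P$ and $P_0$ are the identity on $q\g[z]$. Cauchy's formula on a
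large circle gives
\[
(P-P_0)f(z)=\frac1{2\pi i}\oint k(z,\zeta)f(\zeta)\,d\zeta,\qquad
k(z,\zeta)=\frac{\Ad(\gamma(z)\gamma(\zeta)^{-1})-1}{\zeta-z}.
\]
Here $q(z)q(\zeta)k(z,\zeta)$ is a polynomial and $k(z,z)\,dz=-\ad A$. Thus
$(P-P_0)\ad\xi$ has finite rank and vanishes on $q\g[z]$. Its trace on $E$ is
\[
\frac1{2\pi i}\oint\tr\bigl(k(\zeta,\zeta)\ad\xi(\zeta)\bigr)\,d\zeta
=-\Res_1B(A,\xi_1)-\Res_2B(A,\xi_2).
\]
Finally, $P_0$ acts only on the second factor of
$E=\g\otimes(q^{-1}\R[z]/q\R[z])$, and $\ad\g$ consists of traceless maps. Hence
$P_0\ad\xi$ has trace zero on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFuchs}]
By Lemma~\ref{LmSard} we may assume that the pair is transversal. By Lemmas
\ref{LmStratum} and \ref{LmTau}(i), the function $|\sigma|$ attains its maximum
on $S$ at a point $x\in S\cap\Omega$. Let $\gamma$ be a reduced frame of $x$ and
let $A=d\gamma\,\gamma^{-1}$. By Lemma~\ref{LmEquation} and transversality, the
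set $\{p\in N^g\mid px\in S\}$ is a submanifold near $1$, and its tangent space
is the kernel of $\n^g\to H(x)$. Therefore the linear form in
Lemma~\ref{LmTau}(ii) factors through $H(x)$.

The dual space of $\g(\cK_j)/\fl(x_j)$ is $\fl(x_j)\,dt_j$. Hence there are
$\varphi_j\in\fl(x_j)\,dt_j$, $j=1,2$, such that $A_j=A-\varphi_j$ annihilates
$\Ad(g_j)\hn_j$ and such that $\sum_{j=1,2}\Res_jB(\varphi_j,f)=0$ for all
$f\in\g(\cR)\cap\hn_3$. The first condition says that $A_j$ has at most a simple
pole, with residue $R_j\in\Ad(g_j)\q$. Since $\gamma$ is reduced, we have
$A\in\hq_3\,dt_3/t_3$. So the second condition and the residue theorem give
\begin{equation}\label{EqnResidue}
\Res_1B(A_1,f)+\Res_2B(A_2,f)=0\qquad\text{for all }f\in\g(\cR)\cap\hn_3.
\end{equation}

Consider the Fuchsian form
\[
\tilde A=\Bigl(\frac{R_1}z+\frac{R_2}{z-1}\Bigr)dz.
\]
If $f$ vanishes at $\infty$, then (\ref{EqnResidue}) also holds with $\tilde A$
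in place of $A_1$ and $A_2$. Such $f$ can have arbitrary polar parts, and the
differences $A_j-\tilde A$ are regular at $z_j$. It follows that $A_j=\tilde A$
for $j=1,2$. Taking constants $f\in\n$ in (\ref{EqnResidue}), we get
$R_1+R_2\in\q$. We have shown that
\begin{equation}\label{EqnLog}
\Ad(g_j)^{-1}\tilde A\in\hq_j\,dt_j/t_j\qquad\text{for }j=1,2,3.
\end{equation}

The form $\Ad(\gamma)^{-1}(\tilde A-A)$ is polynomial, because
$\tilde A-A=-\varphi_j$ at $z_1$ and $z_2$. Let $h\colon\C\to G_\C$ be the
solution of $dh\,h^{-1}=\Ad(\gamma)^{-1}(\tilde A-A)$ with $h(0)=1$. It is entire
and real on the real axis. The product $\tilde\gamma=\gamma h$ satisfies
$d\tilde\gamma\,\tilde\gamma^{-1}=\tilde A$. As $\tilde A$ has at most a simple
pole at $\infty$, the function $\tilde\gamma$ has polynomial growth there, and so
$h\in G(\R[z])$. Thus $\tilde\gamma$ is a frame of $x$. Since $x\in\Omega$, we
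have $g_j^{-1}\tilde\gamma\in\hN_jt_j^{\lambda_j}G(\cO_j)$ for $j=1,2$. By (F1)
the same holds for $j=3$ with some exponent in $L$. In view of (\ref{EqnLog}),
Lemma~\ref{LmLocal} shows that $\tilde\gamma$ has the required form at all three
points.
\end{proof}


\section{Triangles and duality}\label{Triangles}

\begin{theorem}\label{ThDual}
For all $\lambda_1,\lambda_2\in L$ there is $\lambda_3\in L$ such that the
following statements hold for every $(a_1,a_2,a_3)\in\Pi$.
\begin{enumerate}
\item[(i)] There are $k_j\in K$ with $\sum_j\Ad(k_j)(a_j+\lambda_j)=0$.
\item[(ii)] The noncompact dual $G/K$ contains a geodesic triangle whose oriented
sides are $G$-congruent to the segments from $K$ to $\exp(a_j+\lambda_j)K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a pair $(g_1Q,g_2Q)$ for which both Corollary~\ref{CorTW} and
Theorem~\ref{ThFuchs} hold. The theorem provides $\lambda_3$ and $\gamma$ with
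$g_j^{-1}\gamma=u_jt_j^{\lambda_j}h_j^{-1}$, where $u_j\in\hN_j$ and $h_j\in G$.
Let $g\in G$ and let $f$ be a highest weight vector. By (\ref{EqnShift}) and
Corollary~\ref{CorTW}, applied to $\gamma g$, we have
\[
\sum_jv_{a_j+\lambda_j}(h_j^{-1}gf)=\sum_jv^j_{a_j}(g_j^{-1}\gamma gf)\le0.
\]
Now apply Corollary~\ref{CorKLM}.
\end{proof}

\begin{theorem}\label{ThMain}
Let $M$ be a connected Riemannian symmetric space, let $o\in M$ and let
$X_1,\ldots,X_n\in T_oM$. Then there are elements $k_1,\ldots,k_n$ of the
restricted holonomy group at $o$ such that
\[
\exp(X_1)\cdots\exp(X_n)\cdot o=\exp(k_1X_1+\ldots+k_nX_n)\cdot o.
\]
\end{theorem}

\begin{proof}
By induction it suffices to treat $n=2$. The formula descends from the universal
covering and is compatible with products. It is trivial in Euclidean space, and
for spaces of noncompact type it is the implication from (ii) to (i) in
Theorem~\ref{ThKLM}. So let $M=U/K$. Its holonomy group is $\Ad(K)$, and we write
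the two given vectors as $\pi iX_1$, $\pi iX_2$ with $X_1,X_2\in\p$.

Choose $X_3\in\p$ satisfying (\ref{EqnTriangle}). By Lemma~\ref{LmCartan}, the
vectors $X_1,X_2$ are conjugate to $a_1+\lambda_1$, $a_2+\lambda_2$, and we have
$X_3=\Ad(k)(a_3+\mu)$, where $(a_1,a_2,a_3)\in\Pi$, $k\in K$ and
$\lambda_1,\lambda_2,\mu\in L$. Let $\lambda_3$ be as in Theorem~\ref{ThDual} and
put $Z=-\Ad(k)(a_3+\lambda_3)$. By Lemma~\ref{LmCartan}, both sides of
(\ref{EqnTriangle}) equal $\exp(\pi iZ)K$. By Theorem~\ref{ThDual}(i), the vector
$Z$ lies in the $K$-invariant set $\Ad(K)X_1+\Ad(K)X_2$.
\end{proof}

\begin{example}\label{ExplRankOne}
The admissible values of $\lambda_3$ are not determined by the affine Weyl group.
Scale $\mathrm S^2$ and $\C\mathrm P^2$ so that their closed geodesics have
length one. In both cases $L=\Z$ and $\cA=[0,\frac12]$. Take
$\lambda_1=\lambda_2=-1$, so that the first two sides have lengths $1-a_1$ and
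$1-a_2$. Then $\lambda_3=1$ gives a Euclidean triangle exactly if
$a_1+a_2+a_3\le1$. This is true for every triangle with minimizing sides on the
sphere, but it fails for three mutually orthogonal lines in $\C^3$. The values
$\lambda_3=0$ and $\lambda_3=-1$ work for all triangles in both spaces.
\end{example}


\section{Some applications}\label{Applications}

For Grassmannians, Theorem~\ref{ThMain} is a statement about rectangular
matrices. If $A$ is a matrix over $\R$, $\C$ or $\mathbb H$, we write
$\hat A=\left(\begin{smallmatrix}0&-A\\A^*&0\end{smallmatrix}\right)$.

\begin{corollary}\label{CorGrass}
Let $A_1,A_2$ be real, complex or quaternionic $(r\times s)$-matrices. Then there
are unitary matrices $u_0,u_1,u_2$ of size $r$ and $v_0,v_1,v_2$ of size $s$ over
the same scalars such that
\[
\exp(\hat A_1)\exp(\hat A_2)=\exp(\hat C)
\begin{pmatrix}u_0&0\\0&v_0\end{pmatrix},\qquad C=u_1A_1v_1+u_2A_2v_2.
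\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{ThMain} to the Grassmannian of $r$-planes in dimension $r+s$.
\end{proof}

We also obtain a global $e$-function in the measurable sense. It turns the push
forward under the exponential map into a homomorphism from a twisted convolution
on $\p$ to the convolution on $U/K$, cf.\ \cite{dooley}, \cite{dw},
\cite{rouviereBook}. We do not claim that it extends Rouvi\`ere's analytic germ
analytically.

\begin{corollary}\label{CorWrap}
There is a measurable function $e\ge0$ on $\p\times\p$, invariant under the
diagonal action of $K$, such that
\begin{multline*}
\iint F(\exp(iX)\exp(iY)K)\,\varphi(X)\psi(Y)\,dX\,dY\\
=\iint F(\exp(iX+iY)K)\,e(X,Y)\,\varphi(X)\psi(Y)\,dX\,dY
\end{multline*}
for all continuous functions $F$ on $U/K$ and all $K$-invariant integrable
functions $\varphi,\psi$ on $\p$.
\end{corollary}

\begin{proof}
For regular $X\in\p$ let $X^+$ be its conjugate in the open Weyl chamber. On the
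connected open set of pairs of regular vectors define the analytic maps
\begin{align*}
\Phi_0(X,Y)&=(X^+,Y^+,\exp(iX+iY)K),\\
\Phi_1(X,Y)&=(X^+,Y^+,\exp(iX)\exp(iY)K).
\end{align*}
Let $X\in\fa$ be regular and let $Y$ be regular with nonzero components in all
root spaces. No nonzero vector of $\p$ commutes with both, so
$[\fk,X]+[\fk,Y]=\p$. It follows that both maps are submersions at $(sX,sY)$ for
small $s>0$, and hence almost everywhere. Let $\nu$ be the standard Gaussian
measure on $\p\times\p$. By Sard's theorem, $(\Phi_j)_*\nu$ has the same null
sets as the Lebesgue measure restricted to the image of $\Phi_j$. By
Theorem~\ref{ThMain}, the image of $\Phi_1$ lies in that of $\Phi_0$. Thus
$(\Phi_1)_*\nu$ has a density $\rho$ with respect to $(\Phi_0)_*\nu$, which we may
take to be $K$-invariant. Put $e=\rho\circ\Phi_0$. The formula follows, since
$\varphi(X)\psi(Y)$ and the Gaussian density depend only on $X^+$ and $Y^+$.
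\end{proof}


\section{Conclusion}\label{Conclusion}

The exponential formula holds in all Riemannian symmetric spaces, and the proof
for the compact type needs neither the classification nor a formula for the
spherical functions. The noncompact dual enters twice. Its loop group forces the
third exponent to lie in $\fa$, and its geometry at infinity converts the flat
sections into a Euclidean triangle.

The argument does not give a formula for $\lambda_3$, and
Example~\ref{ExplRankOne} shows that a description of all admissible values has
to involve more than the affine Weyl group. It would be interesting to find such
a description, and to know how regular the function $e$ in
Corollary~\ref{CorWrap} can be made.


\begin{thebibliography}{99}

\bibitem{amw} A.~Alekseev, E.~Meinrenken, C.~Woodward, {\em Linearization of
Poisson actions and singular values of matrix products}, Ann. Inst. Fourier
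{\bf 51} (2001).

\bibitem{bt} F.~Bruhat, J.~Tits, {\em Groupes r\'eductifs sur un corps local I,
II}, Publ. Math. IH\'ES {\bf 41} (1972) and {\bf 60} (1984).

\bibitem{dooley} A.~H.~Dooley, {\em Orbital convolutions, wrapping maps and
$e$-functions}, Proc. Centre Math. Appl. Austral. Nat. Univ. {\bf 39} (2001).

\bibitem{dw} A.~H.~Dooley, N.~J.~Wildberger, {\em Harmonic analysis and the
global exponential map for compact Lie groups}, Funct. Anal. Appl. {\bf 27}
(1993).

\bibitem{el} S.~Evens, J.-H.~Lu, {\em Thompson's conjecture for real semisimple
Lie groups}, in: The breadth of symplectic and Poisson geometry, Progr. Math.
{\bf 232}, Birkh\"auser, 2005.

\bibitem{helgason} S.~Helgason, {\em Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem{jmu} M.~Jimbo, T.~Miwa, K.~Ueno, {\em Monodromy preserving deformation
of linear ordinary differential equations with rational coefficients I},
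Physica D {\bf 2} (1981).

\bibitem{klm} M.~Kapovich, B.~Leeb, J.~Millson, {\em Convex functions on
symmetric spaces, side lengths of polygons and the stability inequalities for
weighted configurations at infinity}, J. Differential Geom. {\bf 81} (2009).

\bibitem{klyachko} A.~A.~Klyachko, {\em Random walks on symmetric spaces and
inequalities for matrix spectra}, Linear Algebra Appl. {\bf 319} (2000).

\bibitem{ls} Y.~Laszlo, C.~Sorger, {\em The line bundles on the moduli of
parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm.
Sup. {\bf 30} (1997).

\bibitem{malgrange} B.~Malgrange, {\em Sur les d\'eformations isomonodromiques
I}, in: Math\'ematique et physique, Progr. Math. {\bf 37}, Birkh\"auser, 1983.

\bibitem{margaux} B.~Margaux, {\em The structure of the group $G(k[t])$:
variations on a theme of Soul\'e}, Algebra Number Theory {\bf 3} (2009).

\bibitem{mw} E.~Meinrenken, C.~Woodward, {\em Hamiltonian loop group actions and
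Verlinde factorization}, J. Differential Geom. {\bf 50} (1998).

\bibitem{mitchell} S.~A.~Mitchell, {\em Quillen's theorem on buildings and the
loops on a symmetric space}, Enseign. Math. {\bf 34} (1988).

\bibitem{nadler} D.~Nadler, {\em Perverse sheaves on real loop Grassmannians},
Invent. Math. {\bf 159} (2005).

\bibitem{os} L.~O'Shea, R.~Sjamaar, {\em Moment maps and Riemannian symmetric
pairs}, Math. Ann. {\bf 317} (2000).

\bibitem{rouviere} F.~Rouvi\`ere, {\em Espaces sym\'etriques et m\'ethode de
Kashiwara--Vergne}, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986).

\bibitem{rouviereBook} F.~Rouvi\`ere, {\em Symmetric spaces and the
Kashiwara--Vergne method}, Lecture Notes in Math. {\bf 2115}, Springer, 2014.

\bibitem{soule} C.~Soul\'e, {\em Chevalley groups over polynomial rings}, in:
Homological group theory, London Math. Soc. Lecture Note Ser. {\bf 36}, 1979.

\bibitem{tw} C.~Teleman, C.~Woodward, {\em Parabolic bundles, products of
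conjugacy classes, and Gromov--Witten invariants}, Ann. Inst. Fourier {\bf 53}
(2003).

\bibitem{thompson} R.~C.~Thompson, {\em Proof of a conjectured exponential
formula}, Linear Multilinear Algebra {\bf 19} (1986).

\bibitem{zhu} X.~Zhu, {\em An introduction to affine Grassmannians and the
geometric Satake equivalence}, IAS/Park City Math. Ser. {\bf 24}, Amer. Math.
Soc., 2017.

\end{thebibliography}

\end{document}
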